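\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short proof that few products force many $h$-fold sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Bush and Croot, with a better exponent: a large set $A \subseteq \R$ with $|A.A| \le |A|^{1+\epsilon(h)}$ has $|hA| \ge |A|^{\Omega(h^{1/8})}$. The only results quoted in the proof are the Pl\"unnecke--Ruzsa inequality and Jensen's formula.
\end{abstract}

\section{Introduction}
Given a finite set $A \subseteq \R$ and $h \in \N$, write
\[ hA := \{a_1 + \dots + a_h : a_i \in A\}, \qquad A^{(h)} := \{a_1 \cdots a_h : a_i \in A\}, \qquad A.A := A^{(2)}. \]
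Our result is as follows.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. To each $h \in \N$ there correspond $\epsilon > 0$ and $n_0$ such that every $A \subseteq \R$ with $|A| \ge n_0$ and $|A.A| \le |A|^{1+\epsilon}$ satisfies
\[ |hA| \ge |A|^{c h^{1/8}}. \]
\end{theorem}

The main theorem of Bush and Croot \cite{BC} is the same statement with $\exp\sqrt{\frac{1}{100}\log h}$ in place of $h^{1/8}$. Since $\sqrt{\frac1{100}\log h} \le \frac18 \log h + \frac1{50}$ for all $h \ge 1$, it follows from Theorem~\ref{main} on halving $c$.

\subsection{Background}
Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that $|hA| + |A^{(h)}| \ge |A|^{h-o(1)}$. For sets of integers, Bourgain and Chang \cite{BoCh} obtained an exponent that tends to infinity with $h$. For sets of reals the conjecture was recently disproved by Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}.

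We are concerned with the extreme case in which $A.A$ is barely larger than $A$. Here Croot and Hart proved two bounds.

\begin{theorem}[\cite{CH}]\label{ch}
Let $h \ge 2$, let $\epsilon>0$ be small in terms of $h$, and let $A \subseteq \R$ be a sufficiently large set with $|A.A| \le |A|^{1+\epsilon}$. Then
\[ |hA| \ge |A|^{\Omega(\log h)} \quad\text{and}\quad |h(A.A)| \ge |A|^{\Omega((h/\log h)^{1/3})}. \]
\end{theorem}

Other proofs with a logarithmic exponent appear in \cite{HRR,Ko,Li}. The second bound in Theorem~\ref{ch} comes from a geometric progression in $A.A$ and from Wooley's work on the Tarry--Escott problem. Bush and Croot \cite{BC} carried this method over from $A.A$ to $A$. To do so they added dependent random choice, a recursive algorithm on intersections of multifold sumsets, and a second iteration around the whole argument. They identified the intersection step as the main obstacle to an exponent that is a power of $h$.

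The strongest known bound has a quite different origin.

\begin{theorem}[\cite{Mu,GGMT}; see also \cite{HMS}]\label{deep}
If $A \subseteq \mathbb{C}\setminus\{0\}$ is finite and $|A.A| \le K|A|$, then $|hA| \gg_h |A|^h/K^{O_h(1)}$.
\end{theorem}

Mudgal \cite{Mu}, building on work of Chang, derived this from two statements. One is the weak polynomial Freiman--Ruzsa conjecture over $\mathbb{Z}$, later proved by Gowers, Green, Manners and Tao \cite{GGMT}. The other is a uniform bound for unit equations \cite{AV,ESS}, which rests on the quantitative subspace theorem. Theorem~\ref{deep} is stronger than Theorem~\ref{main}, and the contribution of this note is the proof, which needs neither of these deep results. (For recent work on sums of many-fold products, a related problem, see Garaev and Konyagin \cite{GK}.)

We keep the plan of Croot and Hart, which is to evaluate polynomials that vanish at $1$ at a ratio $\theta$ of nearby elements of $A$. As in \cite{BC}, we pass from the dilates of $A$ by powers of $\theta$ back to $A$ through multifold difference sets. The new step is Lemma~\ref{cover}, in which one extremal choice of a subset of $A$ replaces dependent random choice and both iterations. We also replace Wooley's theorem by a short count.

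\subsection{Layout and Notation}
Section 2 recalls two standard facts and uses polynomials to produce many distinct sums. Section 3 finds the ratio $\theta$. Section 4 shows that the dilates by powers of $\theta$ can be covered efficiently, and Section 5 combines these lemmas.

Sets are finite and logarithms are natural. We write $\lambda * A := \{\lambda a : a \in A\}$ for a dilate, so that it is not confused with the sumset $hA$. Note that $|hA|$ is nondecreasing in $h$. Let $\cP_N$ be the set of nonzero polynomials of degree less than $N$ with coefficients in $\{-1,0,1\}$. The \emph{order} of $f \in \cP_N$ is the least $j \ge 0$ with $f^{(j)}(1) \neq 0$.

\section{Lemmas and Known Results}
The first two lemmas can be found in \cite{TV}. We apply the first in the multiplicative group of positive reals.

\begin{lemma}[Pl\"unnecke--Ruzsa inequality]\label{pr}
If $X$ is a finite subset of an abelian group and $|X+X| \le K|X|$, then $|iX| \le K^i|X|$ for all $i \in \N$.
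\end{lemma}

\begin{lemma}[Ruzsa's covering lemma]\label{ruzsa}
If $X, W \subseteq \R$ are nonempty and $|X+W| \le \rho|W|$, then $X$ is covered by at most $\rho$ translates of $W-W$.
\end{lemma}
\begin{proof}
Take a maximal $T \subseteq X$ for which the sets $t+W$, $t \in T$, are disjoint. Then $|T| \le \rho$, and $X \subseteq T+W-W$ by maximality.
\end{proof}

The next lemma stands in for Wooley's theorem. It combines the usual pigeonhole argument for the Tarry--Escott problem with a classical upper bound on the order, which goes back to Schur; see \cite{BEK} for its history and its sharp form.

\begin{lemma}\label{orders}
For $N \ge 2$, the polynomials in $\cP_N$ have $\gg \sqrt{N}/(\log N)^{3/2}$ different orders. In particular, there is an absolute constant $k_0 \ge 2$ such that $\cP_{k^3}$ contains $k$ polynomials of different orders whenever $k \ge k_0$.
\end{lemma}
\begin{proof}
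Suppose $f \in \cP_N$ has order $j \ge 1$, so that $j<N$, and put $F(u) := f(e^{iu})$. For real $u$ we have $|F(u)| \le N$ and $|F^{(j)}(u)| \le N^{j+1}$. As $F$ vanishes to order $j$ at $0$, Taylor's theorem and $j! \ge (j/e)^j$ give
\[ |F(u)| \le \frac{N^{j+1}|u|^j}{j!} \le Ne^{-j} \qquad\text{for } |u| \le \frac{j}{e^2N}. \]
The lowest nonzero coefficient of $f$ is $\pm1$, so by Jensen's formula
\[ 0 \le \int_{-\pi}^{\pi} \log|F(u)|\,du \le 2\pi\log N - \frac{2j^2}{e^2N}. \]
Hence every order is at most $J := 5\sqrt{N\log N}$.

Let $S$ be the set of orders that occur. Consider the $2^N$ polynomials $g$ of degree less than $N$ with coefficients in $\{0,1\}$. Any two of them differ by an element of $\cP_N$, so the vectors $(g^{(j)}(1))_{j \in S}$ are all different. The entry $g^{(j)}(1)$ is an integer in $[0,N^{j+1}]$, so it takes at most $N^{J+2}$ values. Therefore $2^N \le N^{(J+2)|S|}$, which gives the stated bound on $|S|$.
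\end{proof}

Polynomials of different orders take values of different magnitudes near $1$, and this produces distinct sums. The argument is that of Croot and Hart \cite[Lemmas 1 and 4]{CH}.

\begin{lemma}\label{sums}
For each $k \ge k_0$ there is an $M \in \N$ with the following property. Let $\theta>1$, and let $C$ be a set of positive reals in which $c \ge \theta^M c'$ whenever $c>c'$. Then there are $f_1,\dots,f_k \in \cP_{k^3}$ such that
\[ |f_1(\theta)*C + \dots + f_k(\theta)*C| \ge \binom{|C|}{k}. \]
\end{lemma}
\begin{proof}
By Lemma~\ref{orders}, fix $g_1,\dots,g_k \in \cP_{k^3}$ of strictly increasing orders. For $i>j$ we have $g_i(1+t)/g_j(1+t) = O_k(t)$ as $t \to 0$. So we can choose $M$ large enough that
\begin{equation}\label{scales}
\sum_{i>j} |g_i(1+t)| < \frac{Mt}{2}\,|g_j(1+t)| \qquad\text{for } 0<t<1/M \text{ and } 1 \le j \le k.
\end{equation}

If $\theta^M \ge 2$, then each element of $C$ exceeds the sum of all smaller ones. Different $k$-element subsets of $C$ then have different sums, and we take every $f_j$ to be $1$.

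Otherwise $t := \theta-1$ satisfies $Mt \le \theta^M-1 < 1$, and we take $f_j := g_j$. We claim that the sums $\sum_j g_j(\theta)c_j$, over sequences $c_1 > \dots > c_k$ in $C$, are distinct. Let $(c_j)$ and $(c_j')$ be two such sequences that first differ at index $j$, say with $c_j > c_j'$. Then
\[ c_j - c_j' \ge \frac{\theta^M-1}{\theta^M}\,c_j \ge \frac{Mt}{2}\,c_j, \qquad\text{while}\qquad |c_i-c_i'| \le c_j \text{ for } i>j. \]
By \eqref{scales}, the $j$th term of $\sum_i g_i(\theta)(c_i-c_i')$ is larger in absolute value than all the later terms together. So this sum is nonzero, as claimed.
\end{proof}

\section{Finding a Ratio with Popular Powers}
We need a ratio $\theta$ that is small compared with the spacing of a set $Y$, and whose first few powers each have many representations as a quotient of elements of $Y$. The pigeonhole argument below is a form of the one of Croot, Ruzsa and Schoen \cite{CRS}. The device of applying it to the tightest block of consecutive elements is from \cite{CH}.

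\begin{lemma}\label{ratio}
Let $K \ge 2$, and let $N \ge 2$ and $s \ge K^{N^2}$ be integers. Let $Y = \{y_1 < \dots < y_m\}$ be a set of positive reals with $m>s$ and $|Y.Y| \le Km$. Then there is a $\theta>1$ such that
\begin{enumerate}
\item[(i)] $y_{j+s} \ge \theta y_j$ for $1 \le j \le m-s$, and
\item[(ii)] $|Y \cap (\theta^i * Y)| \ge m/s$ for $0 \le i < N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the block $B = \{y_r,\dots,y_{r+s}\}$ that minimizes $y_{r+s}/y_r$. Every ratio of two elements of $B$ satisfies (i). For $b \in B$, put
\[ S_b := Y \times (b*Y) \times \dots \times (b^{N-1}*Y). \]
These $s+1$ sets have $m^N$ elements each. They all lie in $Y \times Y^{(2)} \times \dots \times Y^{(N)}$, which by Lemma~\ref{pr} has size at most
\[ K^{N(N+1)/2}m^N \le K^{N^2-1}m^N \le sm^N/2. \]
If every two of them shared fewer than $m^N/s$ elements, their union would have size at least $(s+1)m^N - \binom{s+1}{2}m^N/s = (s+1)m^N/2$, which is too large. So there are $b>b'$ in $B$ such that, with $\theta := b/b'$,
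\[ \prod_{i=0}^{N-1} |Y \cap (\theta^i*Y)| = |S_{b'} \cap S_b| \ge \frac{m^N}{s}. \]
No factor exceeds $m$, so each is at least $m/s$.
\end{proof}

\section{Covering Dilates by Multifold Sumsets}
The following lemma is the key step. If a dilate of $Y$ meets $Y$ in a set $Z$, then $\ell Z$ lies in the $\ell$-fold sumsets of both. This is useful only if $\ell Z$ is large, and we guarantee that by choosing $Y$ to have as few sums as possible. The choice is similar in spirit to the one in Petridis's proof of Lemma~\ref{pr} \cite{Pe}.

\begin{lemma}\label{cover}
Let $A \subseteq \R$, $L \in \N$ and $0 < m_1 \le \dots \le m_{L+1} \le |A|$, and put $\rho := |(L+1)A|^{1/L}$. Then there are $\ell \in \{1,\dots,L\}$ and $Y \subseteq A$ with $|Y| \ge m_{\ell+1}$ such that the following holds. Whenever $\lambda \neq 0$ and $|Y \cap (\lambda*Y)| \ge m_\ell$, the set $\lambda*Y$ is covered by at most $\rho$ translates of $LA-LA$.
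\end{lemma}
\begin{proof}
For $1 \le \ell \le L+1$, let
\[ \sigma_\ell := \min\{|\ell Z| : Z \subseteq A,\ |Z| \ge m_\ell\}. \]
Since $\sigma_1 \ge 1$ and $\sigma_{L+1} \le \rho^L$, some $\ell \le L$ has $\sigma_{\ell+1} \le \rho\sigma_\ell$. Let $Y$ be a set attaining the minimum $\sigma_{\ell+1}$.

Suppose that $Z := Y \cap (\lambda*Y)$ has at least $m_\ell$ elements. Using first $Z \subseteq \lambda*Y$ and then $Z \subseteq A$, we get
\[ |\lambda*Y + \ell Z| \le |(\ell+1)Y| = \sigma_{\ell+1} \le \rho\sigma_\ell \le \rho|\ell Z|. \]
By Lemma~\ref{ruzsa}, at most $\rho$ translates of $\ell Z-\ell Z \subseteq LA-LA$ cover $\lambda*Y$.
\end{proof}

\section{Proof of Main Theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $k := \lfloor h^{1/8} \rfloor$. If $k<k_0$, the trivial bound $|hA| \ge |A|$ suffices, provided $c \le 1/k_0$. So assume $k \ge k_0$, let $M$ be as in Lemma~\ref{sums}, and set
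\[ N := k^3, \qquad L := kN, \qquad \epsilon_\ell := (3N^2)^{-\ell}, \qquad \epsilon := \epsilon_{L+1}. \]
Then $L+1 \le kNL \le h$. Let $n := |A|$ be large in terms of $h$, and let $|A.A| \le n^{1+\epsilon}$. We show that $|hA| > n^{k/5}$, which proves the theorem with $c = \min(1/10,\,1/k_0)$. Suppose instead that $|hA| \le n^{k/5}$.

\medskip
\noindent\textbf{Step 1: Covering the dilates.}
Replacing $A$ by $-A$ if necessary, we may assume that $A$ has at least $(n-1)/2 \ge n^{1-\epsilon}$ positive elements. Apply Lemma~\ref{cover} to the set of these elements, with $m_\ell := n^{1-\epsilon_\ell}$. This gives an index $\ell$ and a set $Y = \{y_1<y_2<\cdots\} \subseteq A$ of at least $n^{1-\epsilon_{\ell+1}}$ positive numbers, and we have
\[ \rho \le |hA|^{1/L} \le n^{1/(5N)}. \]
Put $K := n^{2\epsilon_{\ell+1}}$ and $s := \lceil K^{N^2} \rceil = \lceil n^{2\epsilon_\ell/3} \rceil$. Then $|Y.Y| \le n^{1+\epsilon} \le K|Y|$. Since $\epsilon_{\ell+1} < \epsilon_\ell/3$ and $n$ is large, we also have $K \ge 2$ and
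\begin{equation}\label{dense}
|Y|/s \ge n^{1-\epsilon_\ell} = m_\ell > 1.
\end{equation}
Let $\theta$ be given by Lemma~\ref{ratio}. By (ii) and \eqref{dense}, the conclusion of Lemma~\ref{cover} applies to $\lambda = \theta^i$ for every $0 \le i<N$. So each of these $N$ dilates $\theta^i*Y$ is covered by at most $\rho$ translates of
\[ D := LA-LA. \]

\medskip
\noindent\textbf{Step 2: Choosing a well-spaced set.}
Let $C_0 := \{y_{Ms}, y_{2Ms}, y_{3Ms},\dots\}$. By (i), consecutive elements of $C_0$ have ratio at least $\theta^M$. By \eqref{dense} and $\epsilon_\ell \le 1/12$, we have $|C_0| \ge n^{4/5}$. For each $y \in C_0$ and each $i<N$, record one of the translates from Step 1 that contains $\theta^i y$. There are at most $\rho^N \le n^{1/5}$ possible records. Hence there are $C \subseteq C_0$ and $x_0,\dots,x_{N-1} \in \R$ with
\begin{equation}\label{inside}
|C| \ge n^{3/5} \qquad\text{and}\qquad \theta^i*C \subseteq x_i + D \quad\text{for } 0 \le i<N.
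\end{equation}

\medskip
\noindent\textbf{Step 3: Counting sums.}
Apply Lemma~\ref{sums} to $\theta$ and $C$ to obtain $f_1,\dots,f_k \in \cP_N$. Their coefficients lie in $\{-1,0,1\}$, and $0 \in D = -D$. So \eqref{inside} shows that each $f_j(\theta)*C$ lies in a translate of the sumset $ND$. The sum of these $k$ sets therefore lies in a translate of $(kN)D = (kNL)A-(kNL)A$, which has at most $|hA|^2$ elements. Thus
\[ \frac{n^{3k/5}}{k^k} \le \binom{|C|}{k} \le |f_1(\theta)*C + \dots + f_k(\theta)*C| \le |hA|^2 \le n^{2k/5}, \]
which is false for large $n$.
\end{proof}

We took $N=k^3$ only for convenience. By Lemma~\ref{orders}, a large constant multiple of $k^2(\log k)^3$ also serves as $N$, and the proof needs only $h \ge kNL = k^2N^2$. The same argument therefore gives the exponent $ch^{1/6}/\log h$ for $h \ge 2$.

\end{document}
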